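\documentclass[a4paper,10pt]{article}
\usepackage[margin=75pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vep}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title{A Short Proof of Poissonian Local Statistics\\
for Powers of the Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha>0$ and $A>1$. Lutsko and Technau proved that the gap distribution
and all correlation functions of $(\alpha(\log n)^A \bmod 1)_{n\ge1}$ are
Poissonian. We give a short proof of this theorem in the full range. The number
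of points in a random window is written as a sum of indicators of rare events,
any fixed number of which are shown to be nearly independent. No exponential sum
is estimated. Beyond calculus, linear algebra and Fourier series, the only input
is van der Corput's lemma for integrals.
\end{abstract}

\section{Introduction}

A sequence in $[0,1)$ is \emph{uniformly distributed} if it visits each interval
with limiting frequency equal to the length of that interval. For $\alpha>0$ and
$A>1$, put
\[
  \omega(n):=\alpha(\log n)^A,\qquad x(n):=\omega(n)\bmod 1 .
\]
Then $(x(n))_{n\ge1}$ is uniformly distributed by Fej\'er's theorem \cite{KN74}.
This paper concerns the finer question of how the first $N$ terms are arranged
on the scale $1/N$.

List these terms as $u_N(1)\le\dots\le u_N(N)$, and close up the circle by
setting $u_N(N+1):=u_N(1)+1$. Write $\|\cdot\|$ for the distance to $\Z$. Our
aim is a simple proof of the following two results of Lutsko and Technau
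\cite{LT25}.

\begin{theorem}\label{thm:gaps}
For all $\alpha>0$ and $A>1$, the gap distribution of $(x(n))$ is Poissonian.
That is, for every $t>0$,
\[
  \lim_{N\to\infty}\frac1N\,\#\{n\le N: N\|u_N(n+1)-u_N(n)\|<t\}=1-e^{-t}.
\]
\end{theorem}

For the second result, let $m\ge2$ and $[N]:=\{1,\dots,N\}$. Given a continuous,
compactly supported function $f$ on $\R^{m-1}$, the \emph{$m$-point correlation}
is
\[
  R^{(m)}(N,f):=\frac1N\sumstar_{\vect n\in[N]^m}\ \sum_{\vect k\in\Z^{m-1}}
  f\bigl(N(x(n_1)-x(n_2)+k_1),\dots,N(x(n_{m-1})-x(n_m)+k_{m-1})\bigr).
\]
Here and below, a star restricts a sum to tuples with pairwise distinct entries.

\begin{theorem}\label{thm:corr}
For all $\alpha>0$, $A>1$ and $m\ge2$, the $m$-point correlation of $(x(n))$ is
Poissonian. That is, for every $f\in C_c(\R^{m-1})$,
\[
  \lim_{N\to\infty}R^{(m)}(N,f)=\int_{\R^{m-1}}f(\vect t)\rd\vect t .
\]
\end{theorem}

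The differences in $R^{(m)}$ carry their signs, as in \cite[\S3]{LT25}. To treat
the unsigned distances $N\|x(n_i)-x(n_{i+1})\|$, apply the theorem to
$f(|t_1|,\dots,|t_{m-1}|)$.

\medskip
\textbf{Previous Work:} Elkies and McMullen \cite{EM04} found the gap
distribution of $\sqrt n \bmod 1$, and Marklof and Str\"ombergsson \cite{MS13}
that of $\log n\bmod 1$. Neither is Poissonian, so in particular the hypothesis
$A>1$ is needed. For $\alpha n^\theta$ with small $\theta$, Poissonian pair
correlation is due to Lutsko, Sourmelidis and Technau \cite{LST25}. Lutsko and
Technau \cite{LT21} obtained the $m$-point correlation in a range of $\theta$
which shrinks with $m$. Recently Wang \cite{Wan26} treated the pair correlation
of these sequences by counting lattice points in thin regions, in place of an
initial Fourier expansion.

The only earlier proof of Theorems \ref{thm:gaps} and \ref{thm:corr} that we
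know of is the original one. It expands the moments of a counting function into
exponential sums, decomposes these by smooth partitions of unity, and applies van
der Corput's $B$-process twice, with separate arguments for several degenerate
ranges. The main term is recovered through an induction on $m$ and a sum over set
partitions. What remains is an oscillatory integral, which is bounded using
estimates of Khare and Tao for generalized Vandermonde determinants.

The proof below needs none of these tools. It does borrow three ideas. First,
Marklof and Str\"ombergsson \cite{MS13}, building on Barra and Gaspard
\cite{BG00}, split their sequence into its successive turns around the circle
and obtain independence of the turns from equidistribution on a torus. We do the
same. In their setting a fixed number of turns accounts for almost all points
and the motion on the torus is linear, whereas here the number of relevant turns
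is unbounded and a quantitative statement is required. Second, averaging over
the position of a window is a standard device, used in
\cite{EM04,Mar07,LT21,LT25}. Third, our one oscillatory integral has the phase
which \cite{LT25} reaches after the two $B$-processes. As in that paper, we bound
it by the repulsion principle of Technau and Yesha \cite{TY23}: a lower bound for
a determinant forces some derivative to be large. The simplification lies in
reaching this integral directly, and in evaluating the determinant by polynomial
interpolation.

\subsection{Plan of Paper}

Let $g$ be the inverse function of $\omega$. After some preliminaries, the proof
has three steps.

\begin{enumerate}[label={\tt [Step \arabic*]},leftmargin=*]
\item Both theorems follow from an asymptotic for the mean number of
  $m$-tuples of points near a random $s\in[0,1]$ (Section \ref{s:window}).
\item For each integer $h$, at most one $\omega(n)$ lies within $O(1/N)$ of
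  $h+s$. Whether there is one is decided by $g(h+s)\bmod 1$
  (Section \ref{s:inverse}).
\item For distinct $h_1,\dots,h_m$, the variables $g(h_i+s)\bmod 1$ are uniform
  and independent up to a negative power of $N$ (Section \ref{s:indep}). Since
  only $O((\log N)^A)$ values of $h$ occur, these errors can be summed trivially
  (Section \ref{s:proof}).
\end{enumerate}

\textbf{Notation:} We write $e(z):=e^{2\pi iz}$, and $|E|$ for the Lebesgue
measure of a set $E$. Constants implied by $O$, $\ll$ and $\gg$ may depend on
$\alpha$, $A$, $m$ and the fixed intervals $I_1,\dots,I_m$ of Lemma
\ref{lem:main}. The integer $N$ is always large in terms of all fixed
parameters, and
\[
  L:=\log N,\qquad H:=\omega(N)=\alpha L^A,\qquad H_0:=\omega(\sqrt N)=2^{-A}H .
\]

\section{Preliminaries}

We quote one result, see \cite[Ch.~VIII, Prop.~2]{Ste93}.

\begin{lemma}[van der Corput's lemma]\label{lem:vdC}
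Let $j\ge2$, and let $\psi$ be a smooth real function with
$|\psi^{(j)}|\ge\Lambda>0$ on a compact interval $J$. Then
$|\int_J e(\psi(s))\rd s|\le c_j\Lambda^{-1/j}$, where $c_j$ depends only on $j$.
\end{lemma}

\textbf{Perturbed Vandermonde matrices:} The point of the next lemma is that the
relative error does not depend on how close together the nodes are.

\begin{lemma}\label{lem:det}
Let $P_0,\dots,P_{m-1}$ be smooth real functions on a compact interval $U$.
Suppose that each $P_j(v)-v^j$, together with its first $m-1$ derivatives, is
bounded in absolute value by $\delta\le1$. Then for distinct $v_1,\dots,v_m\in U$,
\[
  \det\bigl(P_j(v_i)\bigr)_{1\le i\le m,\ 0\le j<m}
  =\bigl(1+O_{m,U}(\delta)\bigr)\prod_{i<k}(v_k-v_i).
\]
\end{lemma}

\begin{proof}
Interpolate $\rho(v):=P_j(v)-v^j$ at the nodes by a polynomial in Newton's form,
\[
  \sum_{k=0}^{m-1}a_k(v-v_1)\cdots(v-v_k).
\]
The partial sum up to the index $k$ agrees with $\rho$ at $v_1,\dots,v_{k+1}$. By
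Rolle's theorem, $k!\,a_k=\rho^{(k)}(\xi)$ for some $\xi\in U$, so
$|a_k|\le\delta$. Hence $P_j$ agrees at the nodes with a polynomial of degree
less than $m$ whose coefficients differ from those of $v^j$ by $O_{m,U}(\delta)$.
In other words, $(P_j(v_i))$ is the Vandermonde matrix $(v_i^j)$ multiplied by a
matrix $\mathrm{Id}+O_{m,U}(\delta)$. Now take determinants.
\end{proof}

\textbf{The inverse function:} For $y>0$ we have $g(y)=\exp(\ell(y))$, where
$\ell(y):=(y/\alpha)^{1/A}$. The derivative $\ell'(y)$ is a constant multiple of
$y^{1/A-1}$, which tends to $0$ because $A>1$. Therefore
\begin{equation}\label{eq:slow}
  g(y+t)\sim g(y),\qquad g'(y+t)\sim g'(y)\qquad\text{as }y\to\infty,
\end{equation}
uniformly for bounded $t$. Moreover $\ell''=(1-A)(\ell')^2/\ell$, so induction on
$j$ gives
\begin{equation}\label{eq:deriv}
  g^{(j)}=g\cdot(\ell')^j\,Q_j(1/\ell),
  \qquad\text{where $Q_j$ is a polynomial with }Q_j(0)=1.
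\end{equation}
Explicitly, $Q_0=1$ and $Q_{j+1}(z)=(1-j(A-1)z)Q_j(z)-z^2Q_j'(z)$.

\section{Averaging over a Window}\label{s:window}

For $m\ge1$, define a measure $\nu_N$ on $\R^m$ by
\[
  \int F\rd\nu_N:=\int_0^1\sumstar_{\vect n\in[N]^m}\ \sum_{\vect h\in\Z^m}
  F\bigl(N(\omega(n_1)-h_1-s),\dots,N(\omega(n_m)-h_m-s)\bigr)\rd s .
\]
Both theorems are consequences of the following lemma, whose proof occupies
Sections \ref{s:inverse}--\ref{s:proof}.

\begin{lemma}\label{lem:main}
Let $m\ge1$, and let $I_1,\dots,I_m$ be bounded intervals of positive length.
Then
\[
  \lim_{N\to\infty}\nu_N(I_1\times\dots\times I_m)=|I_1|\cdots|I_m| .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Every $F\in C_c(\R^m)$ is a uniform limit of step functions supported in a fixed
box. So Lemma \ref{lem:main} gives $\int F\rd\nu_N\to\int F$. Choose
$\phi\in C_c(\R)$ with $\int\phi=1$, and take
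\[
  F(\vect t):=f(t_1-t_2,\dots,t_{m-1}-t_m)\,\phi(t_m),
  \qquad\text{so that}\quad \int F=\int f .
\]
In the definition of $\nu_N$, use $h_m$ and $k_i:=h_{i+1}-h_i$ as summation
variables. The factor $f$ is then independent of $h_m$ and $s$, while
\[
  \sum_{h_m\in\Z}\int_0^1\phi\bigl(N(\omega(n_m)-h_m-s)\bigr)\rd s=\frac1N .
\]
Thus $\int F\rd\nu_N=R^{(m)}(N,f)$.
\end{proof}

The passage to gaps is classical (compare \cite{Mar07}), and we include it for
completeness.

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Fix $t>0$. Let $Z(s)$ be the number of $n\le N$ with $x(n)\in[s,s+t/N]\bmod1$.
For each $m\ge1$, Lemma \ref{lem:main} gives
\[
  \int_0^1\binom{Z(s)}{m}\rd s=\frac{\nu_N([0,t]^m)}{m!}\longrightarrow\frac{t^m}{m!}.
\]
The sum $\sum_{m=0}^M(-1)^m\binom Zm$ equals $1$ if $Z=0$, and
$(-1)^M\binom{Z-1}{M}$ otherwise. It therefore bounds the indicator of $Z=0$ from
above for even $M$ and from below for odd $M$. Integrating, and letting first
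$N$ and then $M$ tend to infinity, we obtain
\[
  V_N(t):=|\{s\in[0,1]:Z(s)=0\}|\longrightarrow e^{-t}.
\]
Let $d_n:=N(u_N(n+1)-u_N(n))$. A window is empty exactly when it lies inside a
gap, so $V_N(t)=\frac1N\sum_{n\le N}\max(d_n-t,0)$. Comparing term by term, we
find for $0<\vep<t$ that
\[
  \frac{V_N(t)-V_N(t+\vep)}{\vep}\le\frac{\#\{n\le N:d_n\ge t\}}{N}
  \le\frac{V_N(t-\vep)-V_N(t)}{\vep}.
\]
Letting $N\to\infty$ and then $\vep\to0$ shows that the middle term tends to
$e^{-t}$. Finally, at most one gap is longer than $1/2$, so
$d_n=N\|u_N(n+1)-u_N(n)\|$ with at most one exception.
\end{proof}

\section{Passing to the Inverse Function}\label{s:inverse}

From now on fix $I_1,\dots,I_m$ as in Lemma \ref{lem:main}, all contained in
$[-T,T]$, say. If $I$ is one of these intervals and $h\in\Z$, put
\[
  E_h(I):=\{s\in[0,1]: N(\omega(n)-h-s)\in I\text{ for some }n\in[N]\}.
\]
We use two slightly different ranges of $h$, one for upper and one for lower
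bounds:
\[
  \cH^+:=\Z\cap[H_0,H+1],\qquad \cH^-:=\Z\cap[H_0,H-2].
\]

\begin{lemma}\label{lem:turns}
We have
\[
  \nu_N(I_1\times\dots\times I_m)
  =\sumstar_{\vect h\in(\cH^+)^m}|E_{h_1}(I_1)\cap\dots\cap E_{h_m}(I_m)|+o(1).
\]
\end{lemma}

\begin{proof}
The differences $\omega(n+1)-\omega(n)$ are positive, and
$n(\omega(n+1)-\omega(n))\sim\alpha A(\log n)^{A-1}\to\infty$. Hence, for large
$N$, any two of $\omega(1),\dots,\omega(N)$ are more than $2T/N$ apart. So are
any two integers. Consequently, if for a given $s$ two pairs
$(n,h),(n',h')\in[N]\times\Z$ both satisfy $|\omega(n)-h-s|\le T/N$, then
\[
  n=n'\iff h=h' .
\]
In the definition of $\nu_N$, the vector $\vect h$ therefore determines
$\vect n$, and the $n_i$ are distinct precisely when the $h_i$ are. This gives
the exact formula
\[
  \nu_N(I_1\times\dots\times I_m)
  =\sumstar_{\vect h\in\Z^m}|E_{h_1}(I_1)\cap\dots\cap E_{h_m}(I_m)| .
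\]
The set $E_h(I)$ is empty unless $-1\le h\le H+1$. If $h<H_0$, then only indices
$n\le g(H_0+2)$ contribute to $E_h(I)$, each a set of measure at most $2T/N$. By
\eqref{eq:slow} there are $O(\sqrt N)$ such indices, so $|E_h(I)|\ll N^{-1/2}$.
Thus the vectors outside $(\cH^+)^m$ contribute $O(H^mN^{-1/2})=o(1)$.
\end{proof}

Next we describe $E_h(I)$ in terms of $g(h+s)\bmod1$. Let
\[
  p_h:=\frac{g(h+1)-g(h)}{N}.
\]
By \eqref{eq:slow} we have $g(h+1)-g(h)=o(g(h))=o(N)$ uniformly on $\cH^+$. The
sum of $p_h$ over either range telescopes to $(g(H+O(1))-g(H_0+O(1)))/N$. Since
$g(H)=N$ and $g(H_0)=\sqrt N$, it follows that
\begin{equation}\label{eq:weights}
  \max_{h\in\cH^+}p_h\to0,\qquad \sum_{h\in\cH^\pm}p_h\to1 .
\end{equation}
Fix $0<\vep<\frac12\min_i|I_i|$. If $I$ has endpoints $a<b$, let
$I^+:=[a-\vep,b+\vep]$ and $I^-:=[a+\vep,b-\vep]$, and define
\[
  E_h^\pm(I):=\{s\in[0,1]: g(h+s)\in\Z-p_hI^\pm\}.
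\]

\begin{lemma}\label{lem:sandwich}
For large $N$ we have $E_h(I)\subseteq E_h^+(I)$ for all $h\in\cH^+$, and
$E_h^-(I)\subseteq E_h(I)$ for all $h\in\cH^-$.
\end{lemma}

\begin{proof}
A point $s$ lies in $E_h(I)$ if and only if the interval $W:=g(h+s+I/N)$ contains
an element of $[N]$. By the mean value theorem and \eqref{eq:slow},
\[
  g(h+s+t/N)=g(h+s)+(t+o(1))\,p_h
\]
uniformly for $h\in\cH^+$, $s\in[0,1]$ and $|t|\le T$. Taking $t=a$ and $t=b$, we
see that
\[
  g(h+s)+p_hI^-\ \subseteq\ W\ \subseteq\ g(h+s)+p_hI^+ .
\]
The first claim follows. So does the second, because $W\subseteq[1,N]$ when
$h\in\cH^-$.
\end{proof}

\section{Establishing Independence}\label{s:indep}

In this section $h_1,\dots,h_m$ are distinct elements of $\cH^+$. All estimates
are uniform in their choice.

\begin{lemma}\label{lem:osc}
Let $\Phi(s):=\sum_{i=1}^m r_i\,g(h_i+s)$. Uniformly in
$\vect r\in\Z^m\setminus\{\vect 0\}$, we have
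\[
  \int_0^1e(\Phi(s))\rd s\ll N^{-\frac1{4(m+1)}} .
\]
\end{lemma}

\begin{proof}
Put $B:=\max_i|r_i|\,g(h_i)$, so that $B\ge\sqrt N$. We first show that there is
a constant $C=C(m,A)>0$ such that
\begin{equation}\label{eq:repel}
  \max_{2\le j\le m+1}|\Phi^{(j)}(s)|\ge 2BL^{-C}\qquad\text{for all }s\in[0,1].
\end{equation}
Let $\kappa:=\ell'(H)=L^{1-A}/(\alpha A)$. For $y\in[2^{-A}H,2^AH]$, a range
which contains every $h_i+s$, we use the variable
\[
  v=v(y):=\frac{\ell'(y)}{\kappa}=\Bigl(\frac Hy\Bigr)^{1-1/A}\in U:=[2^{1-A},2^{A-1}].
\]
Then $1/\ell(y)=v^{1/(A-1)}/L$. With $v_i:=v(h_i+s)$ and
$b_i:=r_i\,g(h_i+s)\,v_i^2$, formula \eqref{eq:deriv} yields
\begin{equation}\label{eq:system}
  \frac{\Phi^{(j+2)}(s)}{\kappa^{j+2}}=\sum_{i=1}^m b_iP_j(v_i)
  \quad(0\le j<m),\qquad\text{where}\quad
  P_j(v):=v^j\,Q_{j+2}\Bigl(\frac{v^{1/(A-1)}}{L}\Bigr).
\end{equation}
Since $Q_{j+2}(0)=1$ and $U$ is a fixed compact subinterval of $(0,\infty)$,
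Lemma \ref{lem:det} applies with $\delta\ll1/L$. The $h_i$ are distinct integers
and $-v'(y)\gg1/H$, so $|v_i-v_k|\gg L^{-A}$ for $i\ne k$. Hence the matrix
$(P_j(v_i))$ has bounded entries, and its determinant is $\gg L^{-Am(m-1)/2}$ in
absolute value. Solving \eqref{eq:system} by Cramer's rule gives
\[
  B\ll\max_i|b_i|\ll L^{Am(m-1)/2}\,\kappa^{-m-1}\max_{2\le j\le m+1}|\Phi^{(j)}(s)|,
\]
which proves \eqref{eq:repel}.

In the other direction, \eqref{eq:slow} and \eqref{eq:deriv} show that
$\Phi^{(j)}\ll B$ on $[0,1]$ for all $j\le m+2$. Cut $[0,1]$ into
$\lceil L^{C+1}\rceil$ equal intervals. On each of them, choose an index $j$
attaining the maximum in \eqref{eq:repel} at the left endpoint. Across that
interval $\Phi^{(j)}$ changes by $O(BL^{-C-1})$, so
$|\Phi^{(j)}|\ge BL^{-C}\ge N^{1/3}$ throughout it. By Lemma \ref{lem:vdC}, the
whole integral is $\ll L^{C+1}N^{-\frac1{3(m+1)}}$, which is sufficient.
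\end{proof}

\begin{proposition}\label{prop:indep}
Let $\eta:=\frac1{4(m+1)^2}$. Uniformly over all arcs
$J_1,\dots,J_m\subseteq\R/\Z$,
\[
  |\{s\in[0,1]: g(h_i+s)\bmod1\in J_i\text{ for all }i\}|
  =|J_1|\cdots|J_m|+O(N^{-\eta}).
\]
\end{proposition}

\begin{proof}
Let $\delta:=N^{-\eta}$. Lengthen, respectively shorten, $J_i$ by $\delta$ at
both ends (the result may be the whole circle, or empty). Convolve the indicator
of the new arc with $(2\delta)^{-1}\mathbf 1_{[-\delta,\delta]}$. This produces
continuous functions $0\le\chi_i^-\le\mathbf 1_{J_i}\le\chi_i^+$ whose Fourier
coefficients satisfy
\[
  \widehat{\chi_i^\pm}(0)=|J_i|+O(\delta),\qquad
  \widehat{\chi_i^\pm}(r)\ll\frac1{\delta r^2}\quad(r\ne0).
\]
Expand each function in its absolutely convergent Fourier series, and apply Lemma
\ref{lem:osc} to every term with $\vect r\ne\vect0$. We get
\[
  \int_0^1\prod_{i=1}^m\chi_i^\pm(g(h_i+s))\rd s
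  =|J_1|\cdots|J_m|+O\Bigl(\delta+\delta^{-m}N^{-\frac1{4(m+1)}}\Bigr).
\]
Both error terms equal $N^{-\eta}$, and the measure in question lies between the
two integrals.
\end{proof}

\section{Proof of Lemma \ref{lem:main}}\label{s:proof}

By Lemmas \ref{lem:turns} and \ref{lem:sandwich},
\[
  \Sigma^-+o(1)\le\nu_N(I_1\times\dots\times I_m)\le\Sigma^++o(1),
  \qquad\text{where}\quad
  \Sigma^\pm:=\sumstar_{\vect h\in(\cH^\pm)^m}\Bigl|\bigcap_{i=1}^mE^\pm_{h_i}(I_i)\Bigr| .
\]
For large $N$ we have $p_h|I_i^\pm|<1$ by \eqref{eq:weights}, so $-p_hI_i^\pm$
projects to an arc of that length. Proposition \ref{prop:indep} now gives
\[
  \Sigma^\pm=|I_1^\pm|\cdots|I_m^\pm|\sumstar_{\vect h\in(\cH^\pm)^m}p_{h_1}\cdots p_{h_m}
  +O(H^mN^{-\eta}).
\]
The error tends to $0$ since $H=\alpha(\log N)^A$. The starred sum differs from
$(\sum_hp_h)^m$ by at most $\binom m2(\max_hp_h)(\sum_hp_h)^{m-1}$, where $h$
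runs over $\cH^\pm$. By \eqref{eq:weights} it therefore tends to $1$, and so
\[
  \lim_{N\to\infty}\Sigma^\pm=\prod_{i=1}^m(|I_i|\pm2\vep).
\]
Letting $\vep\to0$ proves Lemma \ref{lem:main}, and with it Theorems
\ref{thm:gaps} and \ref{thm:corr}. \qed

\end{document}
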